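\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\ \rule{2mm}{2mm}\medskip}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ba}{{\bf a}}
\newcommand{\be}{{\bf e}}

\title{Periodic Orbits of Every Topological Type\\ for the Fixed Homogeneous Circle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle moves in three-space, attracted by a fixed homogeneous circle. We show that every knot or link in the complement of the circle is realized by periodic orbits, with any prescribed nonzero angular momentum and arbitrarily close to the circle. In a vertical plane, every free homotopy class contains infinitely many periodic orbits.
\end{abstract}

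In this paper we determine which topological types of periodic orbits occur in the gravitational field of a fixed homogeneous circle. The answer is that all of them do.

Let $\cal C$ be the unit circle of the $xy$-plane, carrying a uniformly distributed mass $M$. The position ${\bf r}\in\R^3-\cal C$ of the particle satisfies
$$\ddot{\bf r}=-\nabla V({\bf r}),\qquad V({\bf r})=-\frac M{2\pi}\int_{\cal C}\frac{du}{\|{\bf r}-u\|}.$$
The energy $h$ and the angular momentum $K$ about the $z$-axis are conserved. If $K=0$, the orbit lies in a {\it vertical plane}, that is, a plane containing the $z$-axis. An orbit with $K\ne0$ is a {\it spiral orbit} if its cylindrical coordinates $r,z$ are periodic. Periodic orbits are always understood to be free of collisions.

Azev\^edo and Ontaneda \cite[Theorems A, B]{AO} found three kinds of periodic orbits in a vertical plane: simple curves around one point of $\cal C$, simple curves around both, and figure eights. For every $K\neq0$ they also found periodic spiral orbits arbitrarily close to $\cal C$ \cite[Theorem C]{AO}. These lie on tori of revolution, so they are torus knots. The motion in the plane of the circle is described in \cite{ACO}. The other studies of non-circular orbits that we know of, such as \cite{BE,I}, are mainly numerical.

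Our first result replaces the three planar types by all of them.\\

\noindent{\bf Theorem A.} {\it There is $h_1>-M$ with the following property. Let $\Lambda$ be a vertical plane and $-M<h<h_1$. Then every free homotopy class of loops in $\Lambda-\cal C$ contains infinitely many geometrically distinct periodic orbits of energy $h$.}\\

The bound $-M$ is sharp. Indeed $V=-M/\sqrt{1+z^2}$ on the $z$-axis, so a nonconstant orbit with $h\le-M$ cannot meet this axis. We do not know the largest possible $h_1$.

Our second and main result replaces torus knots by arbitrary knots and links. As in \cite[Theorem C]{AO}, the angular momentum and the bound on the distance to the circle are arbitrary.\\

\noindent{\bf Theorem B.} {\it Let $\epsilon>0$, let $K\ne0$, and let $\cal L$ be a smooth oriented knot or link in $\R^3-\cal C$. Then $\cal L$ is isotopic in $\R^3-\cal C$ to a disjoint union of simple periodic spiral orbits, each of which has angular momentum $K$ and stays within distance $\epsilon$ of $\cal C$.}\\

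Thus the way the orbits are entangled with the circle can be prescribed too. For instance, an orbit can form a Whitehead link with $\cal C$, and two orbits can form Borromean rings with it.

All our orbits pass very close to the circle, where the potential is logarithmic and a particle is only slightly deflected (compare \cite{CT}). Touma and Tremaine \cite{TT} modelled such motion by a deflection at each pericentre and a torque at each apocentre. Lemma \ref{half}(b),(c) is a version of their map with error bounds. Shadowing of collision chains is in the spirit of \cite{BM}. Theorem A adapts the analysis of smooth saddle-centre loops \cite{Le,MHO} to loops that run through the singularity. Realization theorems of this kind are known for free homotopy classes in the three-body problem \cite{MM}, and for links in the phase space of certain three-dimensional flows \cite{GH}.

For Theorem B we regard the successive turns of an orbit about the $z$-axis as the strands of a braid. We make them oscillate across the circle almost in unison, at extremely different heights, and we control the order of these heights.

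Section 1 describes a close passage. Theorem A is proved in section 2. In section 3 we construct a family of spiral orbits, and in section 4 we compute their braids and prove Theorem B.

\section{Preliminaries.}

By changing the unit of time we may take $M=\pi$. The pair $(r,z)$ moves in the potential $U=V+K^2/2r^2$, and the longitude satisfies $\dot\varphi=K/r^2$. With $d^2=(r-1)^2+z^2$ we have
\begin{equation}\label{V}
V=-2\int_0^{\pi/2}(d^2+4r\sin^2\beta)^{-1/2}\,d\beta .
\end{equation}
The classical expansion of the complete elliptic integral at modulus one gives, for small $d$,
\begin{equation}\label{U}
U=F_1(r-1,d^2)\log d+F_2(r-1,d^2),\qquad F_1=r^{-1/2}+O(d^2),
\end{equation}
with $F_1,F_2$ analytic at $(0,0)$.

Given $h$, define $\rho$ by $\log\rho=h-F_2(0,0)$. Put $(r-1,z)=\rho W$ and take $\rho$ as the unit of time. We write $(X,Z)$ and $(R,\theta)$ for the Cartesian and polar coordinates of $W$, and $v,\alpha$ for the length and argument of $\dot W$. Let $\ell=R^2\dot\theta$, and define $P$ by $U-h=\log R+P(W)$. Then
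\begin{equation}\label{eq}
\ddot W=-W/R^2-\nabla P,\qquad v^2=-2\log R-2P,\qquad \dot\ell=-\partial_\theta P=ZB,
\end{equation}
where $B=\rho\,\partial U/\partial r$, the derivative being taken at constant $d$. By (\ref{V}), $B>0$ when $K=0$. Put $L(R)=1+|\log R|$. By (\ref{U}), $P(0)=0$ and $|\nabla P|+|B|\le CL(R)$ near $0$, uniformly for bounded $\rho$.

A {\it pericentre} is a local minimum of $R$, and an {\it apocentre} is a local maximum. Given $\alpha_0$ and a small $\ell_0\neq0$, there is exactly one solution with a pericentre near $0$ at $t=0$, with $\alpha(0)=\alpha_0$ and $\ell(0)=\ell_0$. Indeed, $\theta(0)=\alpha_0-\frac\pi2\sgn\ell_0$, and $b=R(0)$ is the unique small root of $bv=|\ell_0|$. This solution depends continuously on the data. Define $\nu>1$ and $g$ by
$$\ell_0^2=\nu e^{-\nu},\qquad g(\ell_0)=\frac{\pi\sgn\ell_0}{\nu-1-\log4},\qquad g(0)=0 .$$
Near $0$ the function $g$ is continuous, odd and increasing.

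\begin{lem}\label{pass}
Along this solution $R$ increases, with $R\geq t$, as long as $R$ is below a small constant. Let $t_1$ be the time at which $R=\nu^4b$. As $\ell_0\to0$, we have $\ell=\ell_0(1+o(1))$ and $\alpha=\alpha_0+O(1/\nu)$ on $[0,t_1]$, and
$$\theta(t_1)=\alpha_0+\tfrac12g(\ell_0)+O(\nu^{-3}),\qquad \ell_0/R(t_1)=O(\nu^{-3}).$$
\end{lem}

\pf The first assertion follows from
\begin{equation}\label{conv}
(R^2/2)^{\cdot\cdot}=v^2-1-W\cdot\nabla P .
\end{equation}
By symmetry assume $\ell_0>0$. We have $v(0)^2=\nu+o(1)$, $b\sim e^{-\nu/2}$, and $v^2=\nu+O(\log\nu)$ on $[0,t_1]$. In particular $\ell_0/R(t_1)=O(\nu^{-7/2})$.

Write $\approx$ for equality on $[0,t_1]$ up to a factor $1+O(e^{-\nu/3})$. Since $|\ell-\ell_0|\le C\nu R^2$, we have $\ell\approx\ell_0$. Let $\gamma=\alpha-\theta\in(0,\pi/2]$. From $Rv\sin\gamma=\ell$ and $R^2\approx e^{-v^2}$ we get $\gamma(t_1)\sim\nu^{-4}$ and $v^2e^{-v^2}\sin^2\gamma\approx\nu e^{-\nu}$. Hence
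$$v^2=\nu+2\log\sin\gamma+O(L(\gamma)/\nu).$$
Also $\dot\alpha=\dot\theta/v^2+O(|\nabla P|/v)\approx\dot\theta/v^2$. So $\gamma$ decreases and $d\alpha\approx-d\gamma/(v^2-1)$. Therefore
$$\alpha(t_1)-\alpha_0=\int_0^{\pi/2}\Big(\frac1\nu+\frac{1-2\log\sin\gamma}{\nu^2}\Big)d\gamma+O(\nu^{-3})=\tfrac12g(\ell_0)+O(\nu^{-3}),$$
and the Lemma follows.\fin

We will often use the following elementary bounds. If $R\le2$ is increasing and $R\ge ct$ on $[0,T]$, then
\begin{equation}\label{int}
\int_t^T\!R^{-2}\le \frac C{R(t)},\qquad \int_0^t\!RL(R)\le CR(t)^{3/2},\qquad \int_0^T\!\big(L(R)+R^{-1/2}\big)\le C .
\end{equation}

\section{Proof of Theorem A: Orbits in a Vertical Plane.}

Let $\Lambda$ be the $xz$-plane and $h=-M+\mu^2$, with $\mu>0$ small. We use the coordinates of section 1 in $x>0$, and their mirror images in $x<0$.

The function $V(x,0)$ has negative derivative on $(0,1)$ and positive derivative on $(1,\infty)$ \cite[Theorems B, C]{ACO}. For $k=0,1$, let $R^k(t)$ be the horizontal solution of energy $-M$ ejected from the circle in the direction $k\pi$. The solution $R^0$ reaches a nondegenerate apocentre, and $R^1$ tends to the origin of $\Lambda$. Let $(\xi^k,\ell^k)$ solve
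$$\dot\xi=\ell/(R^k)^2,\qquad\dot\ell=(-1)^kR^kB\,\xi,\qquad \xi(0)=1,\quad\ell(0)=0 .$$
By (\ref{int}) this is a Volterra equation with integrable kernel, so it has a unique solution. The vector $(\xi^k,\ell^k)$ never vanishes. Since $B>0$, both $\xi^0$ and $\ell^0$ are positive at the apocentre.

\begin{lem}\label{lin}
Let $(y^-,y^+)$ vary in a compact set on which $y^-\ne y^+$. Consider the pericentre with $\alpha_0=k\pi+\mu(y^++y^-)/2$ and $g(\ell_0)=\mu(y^+-y^-)$. As $\mu\to0$,
$$(R,\dot R)\to(R^k,\dot R^k),\qquad(\theta-k\pi,\ell)/\mu\to y^+(\xi^k,\ell^k),$$
uniformly in $y^\pm$ and on compact intervals $[t',t'']$ of positive times on which $R^k$ is defined. Moreover $\theta-k\pi=O(\mu)$ on $[t_1,t'']$. The time-reversed solution satisfies the same statement with $1-k$ and $y^-$.
\end{lem}

\pf Put $\xi=\theta-k\pi$. Then
$$\xi(t)=\xi(t_1)+\ell(t_1)\int_{t_1}^tR^{-2}+(-1)^k\int_{t_1}^tR(\tau)^{-2}\Big(\int_{t_1}^\tau RB\sin\xi\Big)d\tau .$$
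Consider first the times at which $R$ is below a small constant. Since $\nu\asymp1/\mu$, Lemma \ref{pass} and (\ref{int}) show that the first two terms add up to $\mu y^++O(\mu^3)$. The third is at most $C\int_{t_1}^t\tau^{-1/2}\sup_{[t_1,\tau]}|\xi|\,d\tau$. Gronwall's inequality gives $\xi=O(\mu)$, and then $\ell/R=O(\mu)$. The energy relation now gives $(R,\dot R)\to(R^k,\dot R^k)$, and we can pass to the limit in the equation for $\xi/\mu$ by dominated convergence. For later times the equations are regular. Reversing time exchanges $y^+$ and $y^-$.\fin

Since $V=-M(1+x^2/4-z^2/2+\cdots)$, the origin is a saddle-centre. By the theorem of Moser and R\"ussmann \cite{Mo,Ru}, there are analytic symplectic coordinates $(p,q,\zeta)\in\R^2\times\mathbb C$ near it in which the Hamiltonian is a function of $J=pq$ and $|\zeta|^2$, with both partial derivatives nonzero. The $p$-axis is the stable manifold and the $q$-axis is the unstable one. Their four halves are $R^1$, its mirror image, and their reversals.

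Fix a small $p_0$. A solution of energy $h$ that enters through $p=\pm p_0$ with $0<|J|\le\mu^3$ has $|\zeta|=(c+o(1))\mu$, where $c>0$ is a constant. It leaves through $q=p_0$ or $q=-p_0$, and we select the exit by the sign of $J$. In between, $\zeta$ is multiplied by $e^{i\Theta}$, where $\Theta=A(J)\log(p_0^2/|J|)$ with $A$ smooth and nonzero. So we may use $\Theta$, ranging over a half-line, as a parameter instead of $|J|$.

On each of the four sections, within the energy level, both $\zeta$ and $(z,\dot z)$ are local coordinates. The change between them is smooth in $h$ and fixes $0$ when $h=-M$. Hence a solution of Lemma \ref{lin} meets the section at $\zeta=\mu(y^\pm f+o(1))$, where $f\in\mathbb C-\{0\}$ depends only on the section.\\

\noindent{\bf Proof of Theorem A.} Let $\Gamma_\pm$ be simple loops in $\pm x\ge0$ around $(\pm1,0)$, based at the origin. Write the given class as a nonempty cyclic word in the $\Gamma_\pm$ and their inverses. For the $j$-th letter we take two pericentres on the corresponding side. The first is outgoing, with $(y^-,y^+)=(y_j,\tilde y_j)$. The second is returning, with $(y^-,y^+)=(\tilde y_j',y_j')$. We then take a passage near the origin, with parameter $\Theta_j$, leading to the side of the next letter.

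At an apocentre the state is determined by $\theta$, $\ell$ and $h$. So, after division by $\mu$, the conditions for these pieces to form a periodic orbit are
$$\tilde y_j-\tilde y_j'=o(1),\qquad \tilde y_j+\tilde y_j'=o(1),$$
$$|y_j'f_j'|=c+o(1),\qquad y_{j+1}f_{j+1}=e^{i\Theta_j}y_j'f_j'+o(1).$$
Here $f_j,f_j'$ are the constants of the sections involved, and the error terms are continuous.

Without the error terms, the system splits into blocks in the unknowns $(\tilde y_j,\tilde y_j')$ and $(y_j',y_{j+1},\Theta_j)$. For any prescribed signs of $y_j'$ and $y_{j+1}$, each block has a nondegenerate solution, with $\Theta_j$ determined modulo $2\pi$. Up to these shifts only finitely many different blocks occur, and the errors are uniform. On a product of small boxes around these solutions, the full system therefore has Brouwer degree $\pm1$ as soon as $\mu$ is below a constant independent of the word. This gives a periodic orbit.

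At the two pericentres of the $j$-th letter, $\ell$ has the signs of $-y_j$ and $y_j'$. By Lemmas \ref{pass} and \ref{lin}, the total change of $\theta$ on this trip is $\pi(\sgn y_j'-\sgn y_j)+o(1)$. We can make it close to $2\pi$ or to $-2\pi$, so the orbit spells the given word. Finally, let one $|\Theta_j|$ tend to infinity while the others stay bounded. The orbit then makes exactly one arbitrarily long stay near the origin in each period, and we obtain infinitely many distinct orbits.\fin

\section{Spiral Orbits Close to Collision.}

Reversing time changes the sign of $K$ and the orientation of the orbits, so from now on we fix $K>0$. We let $\rho\to0$ and put
$$\eta=\frac\rho2\log\frac1\rho,\qquad\delta=\frac\pi{2\log(1/\rho)},\qquad R_*=\eta\,\delta^{-1/4}.$$
Note that $\rho=O(\eta\delta)$. For $R\le2$, formula (\ref{U}) gives
\begin{equation}\label{est}
\begin{gathered}
|\nabla P|\le C\eta L(R),\qquad (R\partial_R)^jP=O(\eta)\quad(j=0,1,2),\\
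B=B_0(R)+O(\rho\eta),\qquad B_0=\eta+O(\rho L(R)),\qquad R\partial_RB=O(\rho),
\end{gathered}
\end{equation}
where $B_0=-\frac\rho2\log(\rho R)+\rho\,\partial_1F_2(0,0)$.

We write the longitude as $\varphi=K\rho s$, so that $ds=(1+\rho X)^{-2}dt$. Regard $v$ as a function of position by (\ref{eq}), and let
$$S(X)=\int_0^X\frac{dX'}{(1+\rho X')^2\,v(X',0)} .$$
Let $S_k$ be the value of $|S|$ at the horizontal turning point on the side $(-1)^kX>0$. Then $S_k\to\sqrt{\pi/2}$.

\subsection{From a pericentre to an apocentre.}

\begin{lem}\label{half}
There is a continuous function $\kappa=\kappa(\rho)\sim\sqrt\pi\,\eta$ with the following property. Start at $s=0$ from a pericentre with $\alpha_0=k\pi+\vartheta$, where $\vartheta=O(\delta)$ and $0\ne\ell_0=O(\eta\delta)$. Then $R$ increases up to a nondegenerate apocentre, at a time $T$, with $R(T)=1+O(\eta)$. Write $\theta(T)=k\pi+\psi$, $\ell(T)=\lambda$, and
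$$\bar\ell=|\ell_0|+\eta|\psi|,\qquad\omega=|\vartheta|+|\psi|+|\ell_0|/\eta .$$
Then, uniformly in the data,
\begin{enumerate}
\item[(a)] $|\theta-k\pi-\psi|\le C\bar\ell/R$ on $[0,T]$;
\item[(b)] $\psi-\vartheta=\frac12g(\ell_0)+O(\delta^2)(|g(\ell_0)|+|\psi|)$;
\item[(c)] $\lambda-\ell_0=\frac12(-1)^k\kappa\psi+O(\delta^2\bar\ell)$;
\item[(d)] while $R\le R_*$, we have $\alpha=k\pi+O(\omega)$ and $s=(-1)^kS(X)+o(\eta\delta\omega)$;
\item[(e)] $s(T)=S_k+\frac12(-1)^k\sqrt\pi\,\eta\psi^2+o(\eta\delta\omega)$.
\end{enumerate}
\end{lem}

\pf By (\ref{conv}), $(R^2)^{\cdot\cdot}\ge1/2$ while $R\le1/2$. For bounded times $\ell=O(\eta)$, so $\ddot R=-1/R+O(\eta)$ when $R\geq1/2$. This gives the apocentre, with $T$ bounded and $R\ge ct$ on $[0,T]$. Thus (\ref{int}) applies. Put $\xi=\theta-k\pi$.

(a) Let $m_0=\max|\ell|$. Integrating $\dot\xi=\ell/R^2$ gives $|\xi-\psi|\le Cm_0/R$. Then $|\dot\ell|\le|B|(R|\psi|+Cm_0)$, so $m_0\le|\ell_0|+C\eta|\psi|+C\eta m_0$. Hence $m_0\le C\bar\ell$.

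(b) Let $\bar\xi=\max_{[t_1,T]}|\xi|$. On $[t_1,T]$ we have
\begin{equation}\label{ell}
|\ell|\le2|\ell_0|+C\eta\bar\xi R^{3/2},
\end{equation}
and so $|\xi-\psi|\le C\nu^{-3}+C\eta\bar\xi$. It follows that $|\xi-\psi|\le C\nu^{-3}+C\eta|\psi|$ there. Now use Lemma \ref{pass} and $1/\nu=O(\delta)$. In particular $\omega=O(\delta)$ and $1/\nu+\bar\xi=O(\omega)$.

(c) By (a), $\lambda-\ell_0=(-1)^k\sin\psi\int_0^TRB\,dt+O(\eta\bar\ell)$. The region $R\le R_*$ contributes $O(\eta R_*)$ to the integral. In the region $R\ge R_*$ the quotient $\ell/R$ is small, and we can use $y=\dot R$ as the variable:
\begin{equation}\label{y}
\log R=-\frac{y^2}2-P-\frac{\ell^2}{2R^2},\qquad dt=\frac{R\,|dy|}{1+R\partial_RP-\ell^2/R^2}.
\end{equation}
The terms containing $P$ or $\ell$ are $O(\eta+\eta^2/R^2)$. Therefore
$$\int_0^TRB\,dt=\frac\kappa2+O(\eta^{3/2}),\qquad\kappa:=2\int_0^\infty e^{-y^2}B_0(e^{-y^2/2})\,dy .$$
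This proves (c). In the same way $\int_0^TR\,dt\to\sqrt\pi/2$.

(d) The bound on $\alpha$ follows from Lemma \ref{pass} for $t\le t_1$, and from (\ref{ell}) and $Rv\sin(\alpha-\theta)=\ell$ afterwards. So $X$ is monotone, $|X(0)|\le b\omega$ and $|Z|\le2b+C\omega|X|$, where $b\le\eta\omega$. Hence
$$\int|v(X,Z)^2-v(X,0)^2|\,|dX|\le\int\Big(\log\big(1+\tfrac{Z^2}{X^2}\big)+C\eta L(|X|)|Z|\Big)|dX|=O(\eta\omega).$$
Both speeds are at least $c\delta^{-1/2}$, and $dt=dX/(v\cos\alpha)$. Thus
$$s-(-1)^kS(X)=O(\delta^{3/2}\eta\omega+\delta^{1/2}\omega^2R_*)=O(\eta\delta^{5/4}\omega).$$

(e) Let $R\geq R_*$. Put $\mu=(-1)^k\eta\psi^2$ and $E=\eta\omega^2(\delta+\eta/R^2)$. By (a), $\xi=O(\omega)$ and $R\xi^2=R\psi^2+O(\eta\omega^2)$. Also $\ell^2/R^2=O(E)$. Consider
$$Q=P(R,\theta)-P(R,k\pi)=-(-1)^kR\int_0^\xi B\sin\xi'\,d\xi' .$$
By (\ref{est}), both $Q$ and $R\partial_RQ$ equal $-\mu R/2+O(E)$.

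We compare with the horizontal solution $\hat R,\hat s$ at the same value of $y$. By (\ref{est}), $P$ and $R\partial_RP$ are $C\eta$-Lipschitz in $\log R$. So (\ref{y}) gives $\log(R/\hat R)=\mu R/2+O(E)$, and the ratio of the two denominators in $dt$ is $1-\mu R/2+O(E)$. The ratio of the factors $(1+\rho X)^{-2}$ is $1+O(\rho\omega^2)$. Consequently
$$ds-d\hat s=(\mu R+O(E))\,dt .$$
Here $\int E\,dt=O(\eta\omega^2\delta^{1/4})$ by (\ref{int}). When $R=R_*$, both $|X|$ and $\hat R$ equal $R_*(1+O(\omega^2))$, so $s-\hat s=o(\eta\delta\omega)$ there by (d). Integration gives (e).\fin

\subsection{Orbits with a prescribed itinerary.}

Let $n\ge1$ and let $N$ be a multiple of $4$. An {\it itinerary} is a set of $m\geq1$ points of $\Z/nN$, called {\it centres}, each carrying a sign. We require that consecutive centres be at distance at least $6$, and at odd distance if their signs differ. Let $d_k$ be the distance from $k$ to the nearest centre, and $\varepsilon_k$ the sign of that centre.

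Let $\chi_k=1,1,-1,-1$ for $k\equiv0,1,2,3\pmod 4$. For a sequence $(u_k)$ put
$$\Psi_k=\chi_k\big(u_{k+1}-(-1)^ku_k\big).$$
Since $\chi_{k+1}=(-1)^k\chi_k$, we have
\begin{equation}\label{id}
\chi_{k+1}u_{k+1}-\chi_ku_k=(-1)^k\Psi_k,\qquad\Psi_k-\Psi_{k-1}=\chi_k(u_{k+1}+u_{k-1}).
\end{equation}

\begin{prop}\label{exist}
Fix $n$ and $m$, and let $N$ be large. For every itinerary there is a periodic orbit with angular momentum $K$ and $\rho\sim\sqrt{2\pi}/(KN)$ that makes $n$ turns about the $z$-axis and has $nN$ pericentres. At the $k$-th pericentre $\alpha=k\pi+\vartheta_k$ and $\ell=\kappa\delta\chi_ku_k$, and at the next apocentre $\theta=k\pi+\psi_k$ (angles modulo $2\pi$). As $N\to\infty$, uniformly:
\begin{enumerate}
\item[(i)] $\varepsilon_ku_k>0$ for all $k$, $|u_k|\to1$ if $d_k=0$, $|u_k|\to\frac12$ if $d_k=1$, and $\sum_{d_k\ge2}|u_k|\to0$;
\item[(ii)] $u_l=o(|u_k|)$ if $d_l>d_k$ and $d_l\ge2$, even if $u_l$ and $u_k$ belong to two different itineraries with the same $N$;
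\item[(iii)] $\psi_k/\delta=\Psi_k+o(|u_k|+|u_{k+1}|)$, and $|\vartheta_k|\le C(|\psi_{k-1}|+|\psi_k|)$.
\end{enumerate}
\end{prop}

\pf Put $G(u)=g(\kappa\delta u)/\delta$ for $|u|\le2$. By the definition of $g$, $G\to1$ uniformly on $[\delta^2,2]$, and $uG'/G\sim2/\nu$. In particular $0<uG'/G\le\frac12$ for $u\neq0$, and $G'\asymp\delta$ on $[0.4,0.6]$.

{\it Step 1: the equations.} The unknowns are $\rho$, the $u_k$, and numbers $\zeta_k$. We define the data of the $k$-th pericentre by
$$\ell_k=\kappa\delta\chi_ku_k,\qquad\vartheta_k+\tfrac12g(\ell_k)=\delta(\Psi_k+\zeta_k).$$
Lemma \ref{half}, applied forwards and backwards in time, gives the data $(\psi_k^\pm,\lambda_k^\pm)$ of the next and the previous apocentre, and the $s$-durations $s_k^\pm$ of the two pieces. Up to the errors in (b) and (c),
$$\psi_k^\pm=\vartheta_k\pm\tfrac12g(\ell_k),\qquad\lambda_k^\pm=\ell_k+\tfrac12(-1)^k\kappa\psi_k^\pm .$$
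We obtain the required periodic orbit if
\begin{equation}\label{match}
\psi_k^+=\psi_{k+1}^-,\qquad\lambda_k^+=\lambda_{k+1}^-,\qquad K\rho\sum_k(s_k^++s_k^-)=2\pi n .
\end{equation}

These functions have not been defined at $u_k=0$. For the moment we replace them, on $|u_k|\le u_*$ and at fixed $\rho,\vartheta_k$, by their linear interpolations in $u_k$. At $u_k=\pm u_*$, estimates (b) and (c) say that $\psi-\vartheta$ and $(\lambda-\frac12(-1)^k\kappa\vartheta)/\eta$ are $O(\delta^2|\vartheta|)$, up to terms tending to $0$ with $u_*$. These conditions are convex. So (b) and (c) survive the interpolation, up to such terms. We take $u_*$ very small, depending on $N$.

By (\ref{id}), invertible linear combinations turn the first two families in (\ref{match}) into
$$\zeta_k+O(\delta^2)=0,\qquad \Phi_k:=u_{k+1}+u_{k-1}-G(u_k)+O(\delta^2)=0,$$
with continuous error terms, uniformly for bounded $u_k,\zeta_k$.

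{\it Step 2: a solution.} We apply the Poincar\'e--Miranda theorem. The table lists the coordinates of a box, their ranges, and the equation assigned to each. Here $c$ is a centre and $\varepsilon$ is its sign.
$$\begin{array}{lll}
KN\rho&[1,3]&\text{the last equation of (\ref{match})}\\
\zeta_k&[-1,1]&\zeta_k+O(\delta^2)\\
u_k/\delta^2\quad(d_k\ge2)&[-1,1]&\Phi_k\\
\varepsilon u_c&[0.9,1.1]&\Phi_{c-1}\\
\varepsilon(u_{c+1}+u_{c-1})&[0.9,1.1]&\Phi_c\\
u_{c+1}-u_{c-1}&[-0.1,0.1]\quad&\Phi_{c-1}-\Phi_{c+1}
\end{array}$$
Each equation has opposite signs on the two corresponding faces. For the first line, use $s_k^\pm\to\sqrt{\pi/2}$ and $1<\sqrt{2\pi}<3$. The second is clear. For the third, $G(\pm\delta^2)\to\pm1$ while $|u_{k+1}+u_{k-1}|\le0.6+\delta^2$. For the fourth and fifth, use $G\to1$. For the sixth,
$$\Phi_{c-1}-\Phi_{c+1}=G(u_{c+1})-G(u_{c-1})+O(\delta^2)\qquad\text{and}\qquad G'\asymp\delta .$$
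So there is a solution. The same estimates give $KN\rho\to\sqrt{2\pi}$, $\varepsilon u_c\to1$ and $\varepsilon u_{c\pm1}\to\frac12$.

{\it Step 3: no collisions.} Keep $N$ fixed, let $u_*\to0$, and pass to a convergent subsequence of solutions, together with the values $\psi_k^\pm,\lambda_k^\pm$. The limit satisfies (b) and (c) with no additional error. With (\ref{match}) and (\ref{id}) these give (iii) and
$$G(u_k)=u_{k-1}+u_{k+1}+O(\delta^2)(|u_{k-1}|+|u_k|+|u_{k+1}|).$$
If $d_k\ge2$ then $|u_k|\le2\delta^2|G(u_k)|$, and therefore
\begin{equation}\label{rec}
|G(u_k)-u_{k-1}-u_{k+1}|\le\tfrac14(|u_{k-1}|+|u_{k+1}|).
\end{equation}
Over our range of $\rho$ the function $G$ varies by a factor $1+o(1)$. So in (\ref{rec}), and in the rest of this proof, we may take $G$ and $\delta$ at $\rho=3/(KN)$. They are then independent of the itinerary. Define
$$a_1=0.4,\quad a_{d+1}=G^{-1}(a_d/2),\qquad b_2=\delta^2,\quad b_{d+1}=G^{-1}(3b_d).$$
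Since $uG'/G\le\frac12$, we have $G^{-1}(ty)\le t^2G^{-1}(y)$ for $0<t\le1$ and $y>0$. It follows by induction that $b_{d+1}\le\delta a_d$, because
$$b_{d+2}\le G^{-1}(3\delta a_d)\le36\delta^2a_{d+1}.$$
By (\ref{rec}) and induction, $|u_k|\le b_d$ whenever $d_k\ge d\ge2$.

Next we show that $\varepsilon_ku_k\ge a_d$ when $d_k=d\geq1$. This holds for $d=1$. If $d_k=d+1$, one neighbour $l$ of $k$ has $d_l=d$ and $\varepsilon_l=\varepsilon_k$. The other either has the same two properties or has $|u|\le b_{d+1}\le\delta a_d$. So (\ref{rec}) gives $\varepsilon_kG(u_k)\ge a_d/2$, as required.

This proves (i) and (ii). In particular no $u_k$ vanishes, so the limit solves the original equations (\ref{match}).\fin

\section{Proof of Theorem B: Knots and Links.}

Let ${\cal B}_{1,n}$ be the group of braids of $n$ points in the $W$-plane minus the origin. Using $\varphi\in[0,2\pi]$ as the parameter, such a braid closes up to a link in $\R^3-\cal C$. We use the following standard facts (see \cite[sections 1, 2]{La}).

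Every oriented link in $\R^3-\cal C$ is isotopic to such a closure. Conjugation does not change the isotopy class, and neither does a Markov move, which adds one strand. The ordinary braid group ${\cal B}_n$, with its pure subgroup ${\cal P}_n$, sits in ${\cal B}_{1,n}$ as the braids in the half-plane $X>0$. Let $\sf t$ be the braid in which the point nearest to the origin goes once around it. The pure subgroup ${\cal P}_{1,n}$ of ${\cal B}_{1,n}$ is generated by ${\cal P}_n$ and $n$ conjugates $Y{\sf t}Y^{-1}$, $Y\in{\cal B}_n$, one for each choice of the strand that encircles the origin.

Note that $\sf t$ commutes with the braids of the other $n-1$ points. So, up to conjugation by ${\cal P}_n$, the element $Y{\sf t}Y^{-1}$ depends only on the encircling strand.

\subsection{The braid of an itinerary.}

Cut an orbit of Proposition \ref{exist} into its $n$ turns, the {\it strands}. Each has $s$-length $\Sigma=2\pi/(K\rho)$. {\it Pass $k$} of strand $j$ is the pericentre number $(j-1)N+k$, and {\it arc $k$} is the piece between passes $k$ and $k+1$. We write $u_{j,k}$, $\varepsilon_{j,k}$, $\Psi_{j,k}$ accordingly.

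\medskip
{\it Leads.} Let $\beta(k)=-\frac12\sum_{0\le l<k}(-1)^l\Psi_l^2$, computed with each $|u_l|$ replaced by its limit $1$, $\frac12$ or $0$. A centre $c$ contributes only through $l=c-2,\dots,c+1$. The four terms are
$$-\tfrac18,\ \tfrac98,\ -\tfrac18,\ \tfrac18\quad(c\text{ even}),\qquad\tfrac18,\ -\tfrac18,\ \tfrac98,\ -\tfrac18\quad(c\text{ odd}).$$
So $\beta(k)\in\frac18\Z$, and each centre adds $1$ to $\beta$.

Put $D=2\sqrt\pi\,\eta\delta^2$ and $\sigma_k=2\sum_{0\le l<k}S_l$. By (i) and (iii), the sum of $\omega$ over all pieces of the orbit is $O(\delta)$. So Lemma \ref{half}(e) shows that the $k$-th pericentre occurs at $s=\sigma_k-D(\beta(k)+o(1))$. Taking $k=nN$ gives
\begin{equation}\label{close}
\sigma_N-\Sigma=D(m/n+o(1)).
\end{equation}
Hence pass $k$ of strand $j$ occurs, modulo $\Sigma$, at
\begin{equation}\label{lead}
s=\sigma_k-D(\tau_{j,k}+o(1)),\qquad\tau_{j,k}=\beta((j-1)N+k)-(j-1)m/n .
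\end{equation}
We call $\tau_{j,k}$ the {\it lead}. The leads are bounded and belong to $\frac1{8n}\Z$.

\medskip
{\it Heights.} The {\it depth} of arc $k$ of a strand is the distance from $k+\frac12$ to the nearest centre along the orbit. If this centre has sign $\varepsilon$, the {\it sign} of the arc is
$$\chi_k\varepsilon\ \text{ if the centre is ahead},\qquad-(-1)^k\chi_k\varepsilon\ \text{ if it is behind}.$$
If there are two nearest centres and these rules disagree, the arc has no sign. By (i) and (ii), when an arc has a sign, $\Psi_k$ has that sign and $|\Psi_k|\asymp|u_k|+|u_{k+1}|$.

We call an itinerary {\it readable} if:
\begin{enumerate}
\item[(R1)] at each pass the $n$ leads are distinct;
\item[(R2)] the centres are at least $6$ apart even modulo $N$; and for every $k$ and any two strands, either their arcs $k$ have opposite signs, or one of them has a sign and smaller depth than the other.
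\end{enumerate}
By (ii), the arc of smaller depth has the much larger $|\Psi|$. So a readable itinerary determines the order of $\Psi_{1,k},\dots,\Psi_{n,k}$. We call it the {\it height order} at $k$.

\begin{lem}\label{read}
For a readable itinerary and large $N$, the orbit is a simple closed braid. Around pass $k$, the numbers $(-1)^kX$ of the strands are ordered as the leads, and strand $j$ crosses $X=0$ once, with $\sgn Z=-\chi_{k+1}\varepsilon_{j,k}$. From there to the next pass, all strands lie in $(-1)^kX>0$, with their slopes $Z/X$ in the height order. These data determine the braid.
\end{lem}

\pf Let $I_k$ be the interval on which $S(-R_*/2)\le(-1)^k(s-\sigma_k)\le S(R_*/2)$. By Lemma \ref{half}(d) and (\ref{lead}), while strand $j$ has $R\le R_*$ near pass $k$, its velocity is almost horizontal and
$$(-1)^kS(X)=s-\sigma_k+D\tau_{j,k}+o(D).$$
We have $S'\asymp\delta^{1/2}$ for $|X|\asymp R_*$, and $D=o(\delta^{1/2}R_*)$. So all strands have $R\le R_*$ on $I_k$, and $R\ge R_*/4$ between $I_k$ and $I_{k+1}$.

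On $I_k$ the displayed formula gives the order of the $X$ coordinates. The side of the crossing is that of the pericentre, namely $-(-1)^k\sgn\ell$. Between $I_k$ and $I_{k+1}$, Lemma \ref{half}(a) and (iii) give
$$(\theta-k\pi)/\delta=\Psi_{j,k}+o(|u_{j,k}|+|u_{j,k+1}|),$$
which yields the order of the slopes. In particular the strands never meet.

The configurations allowed between $I_k$ and $I_{k+1}$ form a convex set in the coordinates $(X,Z/X)$. On $I_k$ the order in $X$ is fixed, and each point avoids a given vertical half-line from the origin. These configurations form a contractible set, as one sees by moving each point vertically to $Z=\pm1$. Consecutive sets have convex intersection in the coordinates $(X,Z/X)$. Hence the sequence of sets determines the braid.\fin

Suppose that on some stretch the signs $\varepsilon_{j,k}$ are independent of $j$ and change only across even arcs. Then at both ends of each odd arc all strands pass on the same side of the origin. So between even passes the braid lies in ${\cal B}_n$, and we may compute it ignoring the origin.

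For this computation let $n\geq2$ and suppose that the leads are in the order $\tau_1>\dots>\tau_n$. Let $\widetilde{\cal P}$ be the fundamental group of the space of ordered $n$-tuples of distinct complex numbers modulo $\pm1$, based at $\tau=(\tau_1,\dots,\tau_n)$. It contains ${\cal P}_n$ with index two. For $y\in\R^n$ with distinct entries, let $q(y)\in\widetilde{\cal P}-{\cal P}_n$ be the class of
$$t\mapsto\tau\cos t+iy\sin t,\qquad0\le t\le\pi .$$
It depends only on the order of the entries of $y$. By Lemma \ref{read}, along arc $k$ the tuple $(-1)^kW$ follows $q(y)$, with $y$ in the height order. The braid is the product of these elements. We need three facts.
\begin{enumerate}
\item[(q1)] $q(-y)=q(y)^{-1}$. To see this, replace $t$ by $\pi-t$.
\item[(q2)] $\Omega=q(\tau)$ is a rigid rotation, so it is central.
\item[(q3)] The elements $q(y)\Omega^{-1}$ generate ${\cal P}_n$. Indeed, if $y$ is $\tau$ with a block of consecutive entries reversed, then $q(y)\Omega^{-1}$ is a full twist of that block. The standard generators of ${\cal P}_n$ are products of such twists and their inverses.
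\end{enumerate}

\subsection{Realizing the pure braids.}

Throughout this subsection we assume that the leads are in the order $\tau_1>\dots>\tau_n$. This will be arranged in section 4.3.

Divide the $k$-axis into {\it slots} $[32l,32l+32]$. A slot is either empty or given to one strand, and then we call it a {\it visit} of that strand. A visit with midpoint $w$ has four {\it peaks}, at $w\pm3$ and $w\pm11$. We pair $w-3$ with $w+3$, and $w+11$ with the first peak of the next visit of the same strand. For each pair $(p,p')$ we place two positive centres, either at $(p,p')$ or at $(p+1,p'+1)$.

Let $e_j(k)$ be the distance from $k$ to the nearest peak of strand $j$. It differs from the depth by $\frac12$, and its parity does not depend on $j$. This gives the following rules.
\begin{itemize}
\item For odd $k$, every arc has sign $\chi_k$.
\item For even $k$, the sign is $\chi_k$ if the nearest peak is ahead and $-\chi_k$ if it is behind. The only even $k$ with two nearest peaks are the midpoints of the pairs. There the two placements give opposite signs, so the sign is {\it free}.
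\item A strand with smaller $e_j(k)$ has smaller depth. A tie $e_i(k)=e_j(k)$ can only occur halfway between peaks $w+11$ and $w'-11$. There $k$ is even and the two signs are opposite.
\end{itemize}
So (R2) holds, and the height orders depend only on the visits and the free signs.

The rules have a symmetry. Consider an interval with midpoint $k_*\in4\Z$ on which the nearest peaks of every strand are symmetric about $k_*$, and choose opposite free signs at mirror points. Then the height orders at $k_*+l$ and $k_*-l$ are opposite for $l\neq0$. By (q1), the product over the interval is
\begin{equation}\label{mirror}
Yq(y)Y^{-1},
\end{equation}
where $y$ is in the height order at $k_*$ and $Y$ is the product over the first half.

Let $\ba$ be a list of $1,\dots,n$ in some order, $\bar\ba$ the reversed list, and $\be=(1,\dots,n)$. The {\it round} $\ba$ consists of $n$ consecutive slots, endpoints included, given to the strands in the order $\ba$. Rounds will be separated by {\it gaps} of $n$ empty slots. Inside a round the nearest peaks belong to that round, and inside a gap they belong to the two adjacent rounds.

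Let $H_\ba\subset\widetilde{\cal P}$ be generated by $\Omega$ and all $q(y)$ for which $|y_j|$ decreases along $\ba$. In a gap between rounds $\bar\ba$ and $\ba$, the numbers $e_j(k)$ increase along $\ba$, and all the free signs sit at the midpoint. So the product over this gap is (\ref{mirror}), with $Y\in H_\ba$ fixed, with $|y_j|$ decreasing along $\ba$, and with arbitrary signs of the $y_j$. For $\ba=\be$ and equal signs the product is $\Omega^{\pm1}$, by (q2). This remains true if the gap is made longer.

Applying (\ref{mirror}) once more, we see that the four rounds $\ba,\bar\be,\be,\bar\ba$, with the three gaps between them, can be given the product $\Omega$ or $\Omega^{-1}$, as we please. We call this the {\it neutral block} $\ba$.

A {\it module} is a finite sequence of rounds, each followed by a gap, that begins with the round $\be$. It is always to be followed by another round $\be$. When modules are juxtaposed, their braids multiply.

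\begin{lem}\label{pure}
Every element of ${\cal P}_n$ is the braid of a module.
\end{lem}

\pf We use sequences of neutral blocks, and regard them as walks through the set of lists that begin and end at $\be$. A step $\ba\to\ba'$ contributes $\Omega^{\pm1}$ times the product over a gap between the rounds $\bar\ba$ and $\ba'$. Put $H^0_\ba=H_\ba\cap{\cal P}_n$.

A stationary step $\ba\to\ba$ contributes any of the elements $\Omega^{\pm1}Yq(y)Y^{-1}$ described above. This set is closed under inversion by (q1), and it generates $H_\ba^0$ by (q2). So stationary steps produce every element of $H^0_\ba$.

Suppose $\ba'$ is obtained from $\ba$ by exchanging two adjacent entries $i,j$. Across the gap $e_i-e_j$ changes sign once, and all other pairs keep their order. So the step contributes an element of $H_\ba H_{\ba'}\cap{\cal P}_n=H^0_\ba H^0_{\ba'}$. We can cancel it by stationary steps before and after.

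Hence we can move between any two lists with trivial braid, and we obtain the group generated by all the $H_\ba^0$. By (q3) this is ${\cal P}_n$.\fin

To link the strands with the circle we need {\it special modules}. Fix a strand $i$ and a list $\ba$ ending with $i$. Take the rounds $\be,\bar\ba,\ba,\bar\ba,\ba$, and give negative signs to the centres of the third and fourth. The signs then switch in two gaps, each lying between rounds $\bar\ba$ and $\ba$. For pairs that span one of these gaps, put the centres at $(p,p'+1)$. For all other pairs put them at $(p,p')$. We make one exception: in one of the two switching gaps, the centres of strand $i$ are put at $(p+1,p'+2)$. Centres are still at least $6$ apart, and consecutive centres of opposite signs are at odd distance.

\begin{lem}\label{mixed}
Special modules satisfy (R2). Every element of ${\cal P}_{1,n}$ is the braid of a sequence of ordinary and special modules.
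\end{lem}

\pf Consider a switching gap, with midpoint $k_*\in4\Z$. In it the depths increase strictly along $\ba$. For an ordinary pair, $\varepsilon$ changes across the even arc $k_*$, and this arc has a sign. For the exceptional pair it changes across arc $k_*+1$. This arc has no sign, but it is the deepest. All other arcs have signs.

Outside the switching gaps, the nearest centres of all strands have the same sign. Two depths can agree only if $2k+1=c+c'$, where $c\in\{w+11,w+12\}$ is the last centre of a visit, and $c'\in\{w'-11,w'-10,w'-9\}$ is the first centre of a visit of another strand. An odd $k$ would require $c=w+12$ and $c'=w'-9$. In this module both occur only on strand $i$. So $k$ is even and the two arcs have opposite signs. This proves (R2).

The signs $\varepsilon_{j,k}$ are independent of $j$ and change only across even arcs, with one exception. At pass $k_*+1$ of the exceptional gap, strand $i$ goes on the other side of the origin from all the others. So the braid is obtained from an element $YY'\in{\cal P}_n$ by changing this one crossing, and it has the form $Y{\sf t}^{\pm1}Y'$, with $Y,Y'\in{\cal B}_n$ and with strand $i$ encircling the origin. The two switching gaps give opposite exponents, because the signs $\varepsilon$ are opposite in them. Together with Lemma \ref{pure}, this produces a set of generators of ${\cal P}_{1,n}$ and their inverses.\fin

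\subsection{Closing the braid.}

\noindent{\bf Proof of Theorem B for knots.} By Markov moves, $\cal L$ is the closure of a braid ${\sf b}\in{\cal B}_{1,n}$ with $n\ge3$ odd. We fill the interval $0\le k<N$ with a sequence of modules, to be chosen, followed by a {\it tail}. The tail consists of
\begin{enumerate}
\item[(1)] the round $\be$ and a gap;
\item[(2)] $2n+1$ consecutive visits of strand $n$, and a gap;
\item[(3)] the round $(n-1,\dots,1,n)$ and a final gap, as long as we like.
\end{enumerate}
At $k=N$, strand $j$ continues as strand $j+1$ (mod $n$). This defines an itinerary, and (R2) holds by section 4.2.

Each round gives four centres to every strand, and strand $n$ has $4(2n+1)$ more. So (\ref{lead}) gives
$$\tau_{j,0}=-4(j-1)(2n+1)/n .$$
At every pass, $\tau_{j,k}-\tau_{j',k}\equiv-4(j-j')/n$ modulo $\frac18\Z$. Since $n$ is odd, this is nonzero for $j\neq j'$. Thus (R1) holds.

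The initial leads are more than $8$ apart. Their differences change by less than $5$ during a round, and are restored at its end. So the order is $\tau_1>\dots>\tau_n$ throughout the modules, as we assumed. After (2) the order is $\tau_n>\tau_1>\dots>\tau_{n-1}$.

In the numbering of the next turn this is the standard order, and the final gap lies between the rounds $\bar\be$ and $\be$. We choose its free signs so that its product is $\Omega$, and fix the other free signs of the tail arbitrarily. The braid ${\sf b}_0$ of the tail then depends neither on the modules nor on the length of the final gap.

The permutation of ${\sf b}_0$ is an $n$-cycle. After a conjugation, $\sf b$ has the same permutation, so ${\sf b}\,{\sf b}_0^{-1}\in{\cal P}_{1,n}$. By Lemma \ref{mixed} we choose the modules so that their braid is ${\sf b}\,{\sf b}_0^{-1}$.

Now lengthen the final gap. Then $N\to\infty$ with $n$ and $m$ fixed. For large $N$, Proposition \ref{exist} and Lemma \ref{read} give a simple periodic orbit with angular momentum $K$ whose braid is $\sf b$. Its distance to $\cal C$ is always at most $2\rho$, which tends to $0$.\fin

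\noindent{\bf Proof of Theorem B for links.} By conjugations and Markov moves, we may assume that each of the $l$ components has the same odd number $n\geq3$ of strands, numbered consecutively. We use rounds and modules on $ln$ strands. In part (2) of the tail we give $2n+1$ visits to the last strand of each component. In part (3) we use the round that becomes $\bar\be$ in the numbering of the next turn. This defines $l$ itineraries with the same $n$, $m$ and $N$, hence $l$ periodic orbits with scales $\rho_1,\dots,\rho_l$.

We check that these orbits stay in step. Since $P$ depends only on $\rho W$, we have $\rho\partial_\rho P=R\partial_RP$. So (\ref{est}) and (\ref{y}), with $\ell=0$, give $\rho\,dS_k/d\rho=O(\eta)$. The derivative of $\sigma_N-\Sigma$ with respect to $\log\rho$ is therefore $\Sigma+O(N\eta)\ge N$. By (\ref{close}), it follows that $\rho_i/\rho_1=1+o(D/N)$.

Consequently the variables $s\in[0,\Sigma]$ and the numbers $\sigma_k$, $0\le k\le N$, of the different orbits agree up to $o(D)$. The functions $S$ agree on $|X|\le R_*$ up to $O(\eta R_*)=o(D)$. So (\ref{lead}) holds for all $ln$ strands in common units.

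Fix an irrational $A>20n$, and rotate the $i$-th orbit about the $z$-axis so that its leads decrease by $iA$. The leads of different components then never interleave. Proposition \ref{exist}(ii) compares the heights of different components. Hence Lemma \ref{read} holds for the union of the orbits, with the same proof, and we conclude as in the case of knots.\fin

\end{document}
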